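# Quantization and dequantization of geometric r-matrices: a closed formula and a rational counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Graña proved that every geometric classical r-matrix on a smooth affine complex variety has a geometric quantization. We give a closed formula for a quantization as a product of three flows. The formula is a functorial bijection between formal solutions of the classical and quantum Yang–Baxter equations, so it describes all geometric quantizations. It holds on every scheme of characteristic zero and on every smooth or complex manifold. On a compact manifold it gives actual Yang–Baxter diffeomorphisms for every real value of the parameter. It also quantizes every rational r-matrix that has one component regular at the generic point of the diagonal. This condition always holds on curves. It cannot be dropped in dimension two: we exhibit a rational r-matrix on the plane with no geometric quantization.

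## 1. Introduction

A *geometric classical r-matrix* on $X$ is a vector field $r$ on $X^2$ satisfying

$$\mathrm{CYB}(r):=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0.\tag{CYBE}$$

A *geometric quantization* of $r$ is a formal diffeomorphism $R$ of $X^2$ that acts on functions as $1+\hbar r+O(\hbar^2)$ and satisfies

$$R^{12}R^{13}R^{23}=R^{23}R^{13}R^{12}.\tag{QYBE}$$

These are formal versions of Drinfeld's set-theoretical solutions [D].

### Previous results

Etingof and Kazhdan [EK, Theorem 5.1] quantized every classical r-matrix in the tensor square of an associative algebra, but their theorem does not assert that the result is geometric. Etingof and Soloviev [ES] proved that a geometric quantization exists when $X$ is a smooth affine complex variety and $r^{21}=-r$. Etingof and Graña [EG] removed the condition $r^{21}=-r$. To my knowledge, theirs is the strongest previous general theorem on geometric quantization.

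The proofs in [ES] and [EG] write $r$ as a finite sum of tensors. From this they build a bijective cocycle of finite-dimensional Lie algebras, exponentiate it, and apply [ESS] or [S].

There are three related developments.

- The exponentiation of cocycles has been generalized by Bai, Guo, Sheng and Tang [BGST]. Trappeniers [T], extending work of Smoktunowicz, made it a Lazard correspondence between post-Lie rings and skew braces. These results concern the cocycle data rather than vector fields on a given space.
- Weinstein and Xu [WX] constructed symplectic solutions of the QYBE from finite-dimensional quasitriangular Poisson–Lie groups.
- Etingof [E] asked which parts of the theory of [ESS] survive for rational maps.

### New results

A *space* means a scheme over a commutative $\mathbb Q$-algebra, a $C^\infty$ manifold, or a complex manifold. Schemes need not be smooth, reduced, affine or of finite type. A *formal vector field* on $Y$ is an element $V\in\hbar\operatorname{Vect}(Y)[[\hbar]]$, and $e^V$ denotes its time-one flow.

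Write a vector field or formal vector field on $X^2$ as

$$r(x,y)=\big(a(x,y),\,-b(y,x)\big),$$

where $a(x,y)$ and $b(x,y)$ are tangent to $X$ at $x$. Put $c(x)=a(x,x)$, and let $c_1,c_2$ be the copies of $c$ on the two factors of $X^2$. Define

$$\boxed{\;Q(r)=e^{-c_2}\circ e^{\,r-c_1+c_2}\circ e^{c_1}.\;}\tag{1}$$

**Theorem A.** *For every space $X$, the map $Q$ is a bijection from the formal vector fields on $X^2$ solving the CYBE onto the formal diffeomorphisms of $X^2$ solving the QYBE. Moreover:*

1. *The inverse is explicit. Given $R$, solve $R(x,y)_2=x$ for $y$ and put $\varphi(x)=R(x,y)_1$. Then*
$$c=\log\varphi,\qquad r=\log\big(e^{c_2}\circ R\circ e^{-c_1}\big)+c_1-c_2.$$
2. *Let $r,r'$ be solutions on $X,X'$, and let $\psi:X\to X'$ be a formal map. Then $\psi\times\psi$ relates $r$ to $r'$ if and only if it intertwines $Q(r)$ and $Q(r')$.*
3. *We have $r^{21}=-r$ if and only if $Q(r)^{21}Q(r)=1$.*

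Thus every geometric classical r-matrix $r_0$ has the quantization $Q(\hbar r_0)$. Its geometric quantizations are exactly the maps $Q(r)$ with $r=\hbar r_0+O(\hbar^2)$ a solution of the CYBE. By (2), their classification up to conjugacy is the same as that of these classical deformations. The main theorem of [EG] is the existence statement for smooth affine complex varieties.

**Theorem B.** *Let $r$ be a geometric classical r-matrix on $X$.*

1. *Let $X$ be a closed $C^\infty$ manifold, and define $R_t=Q(tr)$ using actual flows. For every $t\in\mathbb R$, the diffeomorphism $R_t$ solves the QYBE. It is nondegenerate: all maps $R_t(\cdot,y)_1$ and $R_t(x,\cdot)_2$ are diffeomorphisms.*
2. *If $X$ is a complex manifold, the series $Q(\hbar r)$ converges near each point of $X^2$ for small $|\hbar|$.*
3. *Let $X$ be a manifold or a smooth complex variety with a symplectic form. If $r$ preserves the product symplectic form on $X^2$, then it has a geometric quantization preserving that form.*

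Now let $X$ be an irreducible complex variety. A *rational r-matrix* is a derivation of $\mathbb C(X^2)$ solving the CYBE. A *rational quantization* is a $\mathbb C[[\hbar]]$-algebra automorphism $1+\hbar r+O(\hbar^2)$ of $\mathbb C(X^2)[[\hbar]]$ solving the QYBE. Its coefficients may have arbitrary poles.

**Theorem C.**

1. *A rational r-matrix has a rational quantization if at least one of $a,b$ is regular at the generic point of the diagonal.*
2. *This condition always holds if $\dim X=1$.*
3. *Let $X=\mathbb A^2$, with coordinates $(p,u)$ and $(q,v)$ on the two factors of $X^2$. Then*
$$r=\frac{v\,\partial_p+u\,\partial_q}{p-q}-\frac{2uv\,(\partial_u-\partial_v)}{(p-q)^2}\tag{2}$$
*is a unitary rational r-matrix with no rational quantization, unitary or not.*

The field (2) comes from the Gibbons–Tsarev system [GT, O], whose compatibility is known. The new assertion is that it cannot be quantized.

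The idea behind Theorem A is that the CYBE says that certain vector fields on $X^n$ commute, while the QYBE says that their flows commute.

## 2. Conventions

Products and derivations are taken over the ground ring $\Bbbk$. A *formal map* $\psi:Y\to Z$ is an ordinary map $\psi_0$ together with a $\Bbbk[[\hbar]]$-algebra homomorphism $\psi^*:\mathcal O_Z[[\hbar]]\to\psi_{0*}\mathcal O_Y[[\hbar]]$ lifting $\psi_0^*$.

A formal map into a product is a tuple of formal maps. We may therefore use point notation, and identities between points mean identities between formal maps. Similarly, a vector field on a product is a tuple of components. Its $i$-th component is its action on functions from the $i$-th factor.

A *formal diffeomorphism* is a formal map $Y\to Y$ with $\psi_0=\mathrm{id}$. It is automatically invertible. We compose formal maps as maps. Passing to pullbacks reverses products, which leaves the QYBE unchanged.

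The flow of a formal vector field is defined by $(e^V)^*=\sum V^n/n!$. We say that $V$ is *$\psi$-related* to $W$ if $V\psi^*=\psi^*W$. The exponential and logarithm series give the following standard facts.

- **(F1)** The map $V\mapsto e^V$ is a bijection from formal vector fields to formal diffeomorphisms.
- **(F2)** $V$ is $\psi$-related to $W$ if and only if $\psi\circ e^V=e^W\circ\psi$.
- **(F3)** $[V,W]=0$ if and only if $e^V$ and $e^W$ commute. In that case $e^Ve^W=e^{V+W}$.

## 3. Proof of Theorem A

### The quantum equation

Call a formal map $f:X^2\to X$ an *operation* if $f(x,y)\equiv x \pmod\hbar$. For operations $f,g$, put

$$F(x,y)=(f(x,y),y),\qquad G(x,y)=(x,g(y,x)),\qquad R=F\circ G^{-1}.$$

Equivalently,

$$R\big(x,g(y,x)\big)=\big(f(x,y),y\big).\tag{3}$$

Every formal diffeomorphism $R$ of $X^2$ arises from exactly one pair $(f,g)$. Indeed, $G^{-1}$ must be $(x,y)\mapsto(x,R(x,y)_2)$, and then $F=RG$.

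For distinct $i,j,k\in\{1,2,3\}$, define

$$x_i^j=\begin{cases}f(x_i,x_j)&i<j,\\ g(x_i,x_j)&i>j,\end{cases}\qquad
x_i^{jk}=\begin{cases}f(x_i^j,x_k^j)&i<k,\\ g(x_i^j,x_k^j)&i>k.\end{cases}$$

The next lemma is the known equivalence between the QYBE and three-dimensional consistency [ABS]. We include a proof.

**Lemma 1.** *$R$ solves the QYBE if and only if $x_i^{jk}=x_i^{kj}$ for all distinct $i,j,k$.*

*Proof.* Put $P=(x_1,x_2^1,x_3^{12})$ and $P'=(x_1,x_2^1,x_3^{21})$. Repeated use of (3) gives

$$R^{12}R^{13}R^{23}P=\big(R(x_1^3,x_2^{13}),\,x_3\big),\qquad R^{23}R^{13}R^{12}P'=(x_1^{23},x_2^3,x_3),$$

and also

$$R(x_1^3,x_2^{31})=(x_1^{32},x_2^3).\tag{4}$$

If the stated identities hold, the two sides of the QYBE agree on $P$. The map $(x_1,x_2,x_3)\mapsto P$ is invertible, so the QYBE holds.

Conversely, suppose both sides of the QYBE equal $M$. The formal diffeomorphism $y\mapsto(y_1,y_2,M(y)_3)$ takes the same value on $P$ and $P'$. Hence $P=P'$, so $x_3^{12}=x_3^{21}$ and $R(x_1^3,x_2^{13})=(x_1^{23},x_2^3)$. Compare this with (4). Since $(x,y)\mapsto(x,R(x,y)_2)$ is invertible, we get $x_2^{13}=x_2^{31}$, and then $x_1^{23}=x_1^{32}$. ∎

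### Commuting families

For $1\le j\le n$, define a formal vector field $D_j$ and a formal diffeomorphism $T_j$ of $X^n$ by their components:

$$(D_j)_i=\begin{cases}a(x_i,x_j)&i\le j,\\ b(x_i,x_j)&i>j,\end{cases}\qquad
(T_j)_i=\begin{cases}f(x_i,x_j)&i\le j,\\ g(x_i,x_j)&i>j.\end{cases}\tag{5}$$

The terms with $i=j$ are essential. The map $x\mapsto f(x,x)$ is a counterpart of the diagonal map used in [ESS].

**Lemma 2.** *$r$ solves the CYBE if and only if $D_1,\dots,D_n$ commute for every $n$. Likewise, $R$ solves the QYBE if and only if $T_1,\dots,T_n$ commute for every $n$.*

*Proof.* Let $a^{ij}$ be the field with $i$-th component $a(x_i,x_j)$ and all other components zero. Define $b^{ij}$ in the same way, so that $r^{ij}=a^{ij}-b^{ji}$. For a local function $\phi$ of $x_i$ alone, expanding the brackets gives

$$\mathrm{CYB}(r)\phi=\begin{cases}
(a^{12}+b^{32})a^{13}\phi-(a^{13}+a^{23})a^{12}\phi,&i=1,\\
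(a^{13}+a^{23})b^{21}\phi-(b^{21}+b^{31})a^{23}\phi,&i=2,\\
(b^{21}+b^{31})b^{32}\phi-(a^{12}+b^{32})b^{31}\phi,&i=3.
\end{cases}\tag{6}$$

These expressions equal $[D_2,D_3]\phi$, $[D_3,D_1]\phi$ and $[D_1,D_2]\phi$ respectively. So the CYBE is equivalent to

$$[D_j,D_k]_i=0\quad\text{on }X^3\text{ for all distinct }i,j,k.\tag{7}$$

By Lemma 1, the QYBE is equivalent to

$$(T_jT_k)_i=(T_kT_j)_i\quad\text{on }X^3\text{ for all distinct }i,j,k.\tag{8}$$

This proves both "if" statements.

For the converse, fix $n$, indices $j<k$, and any index $i$, possibly equal to $j$ or $k$. Define $\pi:X^n\to X^3$ by

$$\pi(x)=\begin{cases}(x_i,x_j,x_k)&i\le j,\\ (x_j,x_i,x_k)&j<i\le k,\\ (x_j,x_k,x_i)&k<i.\end{cases}\tag{9}$$

Let $(i',j',k')$ be $(1,2,3)$, $(2,1,3)$ or $(3,1,2)$ in these three cases. By (5), $\pi$ relates $D_j,D_k$ to $D_{j'},D_{k'}$. Hence (7) gives

$$[D_j,D_k]_i=[D_{j'},D_{k'}]_{i'}\circ\pi=0.$$

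Similarly, $\pi$ intertwines $T_j,T_k$ with $T_{j'},T_{k'}$, so (8) gives $(T_jT_k)_i=(T_kT_j)_i$. ∎

**Lemma 3.** *There is a bijection between all pairs $(a,b)$ and all pairs of operations $(f,g)$ under which $T_j=e^{D_j}$ for all $n$ and $j$. Under this bijection, $f(x,x)=e^c(x)$.*

*Proof.* First take $n=2$, and let $\delta:X\to X^2$ be the diagonal.

A formal vector field $V$ has the form $(a(x,y),a(y,y))$ exactly when there is a formal vector field $c$ on $X$ such that $V$ is $\mathrm{pr}_2$-related to $c$ and $c$ is $\delta$-related to $V$. A formal diffeomorphism $T$ has the form $(f(x,y),f(y,y))$ exactly when there is a formal diffeomorphism $\varphi$ of $X$ with $\mathrm{pr}_2T=\varphi\,\mathrm{pr}_2$ and $T\delta=\delta\varphi$. By (F1) and (F2), the equation $T_2=e^{D_2}$ therefore defines a bijection $a\leftrightarrow f$, with $\varphi=e^c$.

Now fix $a$. As $b$ varies, $D_1$ runs through all formal vector fields that are $\mathrm{pr}_1$-related to $c$. As $g$ varies, $T_1$ runs through all formal diffeomorphisms with $\mathrm{pr}_1T_1=\varphi\,\mathrm{pr}_1$. So $T_1=e^{D_1}$ defines a bijection $b\leftrightarrow g$.

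For general $n$ and $i\ne j$, apply (F2) to the projection onto the factors $i,j$, taken in increasing order. It shows that $e^{D_j}$ and $T_j$ have the same $i$-th and $j$-th components. ∎

### Conclusion of the proof

Lemma 3 gives a bijection $r\leftrightarrow R$ between all formal vector fields and all formal diffeomorphisms of $X^2$. By Lemma 2 and (F3), $r$ solves the CYBE if and only if $R$ solves the QYBE.

On $X^2$ we have

$$F=e^{-c_2}T_2,\qquad G=e^{-c_1}T_1,\qquad D_2-D_1=r-c_1+c_2.$$

For a solution, $D_1$ and $D_2$ commute, so

$$R=FG^{-1}=e^{-c_2}e^{D_2}e^{-D_1}e^{c_1}=Q(r).\tag{10}$$

This proves that $Q$ is a bijection.

(1) By (3), the map $\varphi$ in the statement is $x\mapsto f(x,x)$, which is $e^c$. Now solve (1) for $r$.

(2) Each of the following conditions on $\psi\times\psi$ is equivalent to the next:

- it relates $r$ to $r'$;
- it relates $D_1,D_2$ to $D_1',D_2'$;
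- it intertwines $T_1,T_2$ with $T_1',T_2'$;
- it intertwines $F,G$ with $F',G'$;
- it intertwines $R$ with $R'$.

The second equivalence is (F2). The last uses $G^{-1}(x,y)=(x,R(x,y)_2)$. The others follow by comparing components.

(3) The condition $r^{21}=-r$ means $a=b$, that is, the flip relates $D_1$ to $D_2$. By (F2), this holds exactly when the flip intertwines $T_1$ and $T_2$, that is, when $f=g$. By (3), the pair of operations of $(R^{21})^{-1}$ is $(g,f)$. So $f=g$ if and only if $R^{21}R=1$. ∎

**Example.** For $r=\hbar xy(\partial_x-\partial_y)$ on the line, we have $c=\hbar x^2\partial_x$ and $r-c_1+c_2=\hbar(y-x)(x\partial_x+y\partial_y)$. Formula (1) gives

$$Q(r)(x,y)=\Big(\frac{x}{1-\hbar y+\hbar^2xy},\ y(1-\hbar x)\Big).$$

## 4. Proof of Theorem B

(1) The fields $D_j$ attached to $tr$ commute by Lemma 2, and they are complete because $X$ is compact. Their time-one flows $T_j$ therefore commute. Flows of related fields are intertwined, so the argument of Lemma 3 shows that the $T_j$ have the form (5) for smooth maps $f,g$.

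The maps $F=e^{-c_2}T_2$ and $G=e^{-c_1}T_1$ are diffeomorphisms. Hence so are $f(\cdot,y)$, $g(\cdot,x)$ and the map $(x_1,x_2,x_3)\mapsto P$ of Lemma 1. The "if" part of that lemma now shows that $R_t=FG^{-1}$ solves the QYBE.

For nondegeneracy, note that $R_t(x,\cdot)_2=g(\cdot,x)^{-1}$. Interchanging $e^{D_2}$ and $e^{-D_1}$ in (10) gives $R_t(x,y)_1=\varphi^{-1}f(\varphi(x),y)$, with $\varphi=e^c$. This is a diffeomorphism in $x$.

(2) The series $Q(\hbar r)$ is the Taylor series in $\hbar$ of a composite of three local holomorphic flows.

(3) Let $\omega$ be the symplectic form and put $\omega_i=\mathrm{pr}_i^*\omega$. Use the data attached to $\hbar r$ on $X^2$, and write $L$ for the Lie derivative. The field $D_2-\hbar r$ has zero first component, and $D_1+\hbar r$ has zero second component. Hence

$$L_{D_2}\omega_1-L_{D_1}\omega_2=L_{\hbar r}(\omega_1+\omega_2)=0.$$

Put $I(s)=(e^s-1)/s$ and $\tilde\omega=I(L_c)\omega$. Then $I(L_{D_j})\omega_j=\tilde\omega_j$. Applying $I(L_{D_1})I(L_{D_2})$ to the identity above gives

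$$(T_2^*-1)\tilde\omega_1=(T_1^*-1)\tilde\omega_2.$$

This says that $F^*(\tilde\omega_1+\tilde\omega_2)=G^*(\tilde\omega_1+\tilde\omega_2)$. So $R=Q(\hbar r)$ preserves $\tilde\omega_1+\tilde\omega_2$.

We finish with Moser's argument. By Cartan's formula, $\tilde\omega=\omega+\hbar\,d\eta$ for a series $\eta$ of one-forms. Given any form $\omega+\hbar^nd\eta$, choose $V$ with $\iota_V\omega=-\hbar^n\eta$. The pullback of the form by $e^V$ is then $\omega+\hbar^{n+1}d\eta'$ for some $\eta'$. Iterating gives a formal diffeomorphism $\psi$ with $\psi^*\tilde\omega=\omega$. The required quantization is $(\psi\times\psi)^{-1}R(\psi\times\psi)$. ∎

## 5. Proof of Theorem C(1) and C(2)

We may shrink $X$ so that it is smooth. The factorization (3), Lemma 1 and formula (6) involve no restriction to a diagonal. They therefore hold with rational coefficients. So do (F1), (F3), and (F2) for projections.

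(1) Flipping the factors preserves both Yang–Baxter equations, so we may assume that $a$ is regular at the generic point of the diagonal. Then $c$ and the fields $D_j$ attached to $\hbar r$ are defined and have rational coefficients.

We check that the proof of $[D_j,D_k]=0$ still works. The map (9) is dominant except in two cases.

- If $i=j$, its image is $\{x_1=x_2\}$, and the fields used on $X^3$ are $D_2,D_3$. In these fields, $x_1$ and $x_2$ occur together only in $a^{12}$.
- If $i=k$, its image is $\{x_2=x_3\}$, and the fields used are $D_1,D_3$. In these fields, $x_2$ and $x_3$ occur together only in $a^{23}$.

In both cases the fields are regular at the generic point of the image, so the argument applies.

The maps $T_j=e^{D_j}$ thus commute. On $X^2$, define $f(x,y)=T_2(x,y)_1$ and $g(y,x)=T_1(x,y)_2$. By projecting, we get $(T_j)_i=x_i^j$ on $X^3$ for $i\neq j$. Lemma 1 and (10) show that $Q(\hbar r)$ solves the QYBE.

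(2) Use a nonconstant rational function as a coordinate on the curve, and regard $a,b$ as functions. Suppose that $a$ has a pole of order $m\ge1$ along the diagonal, with leading term $h(y)(x-y)^{-m}$. The first line of (6) gives

$$a(x,y)\,\partial_xa(x,z)+b(z,y)\,\partial_za(x,z)=\big(a(x,z)\partial_x+a(y,z)\partial_y\big)a(x,y).$$

Put $\alpha=a(y,z)$, and let a prime denote $\partial_y$. The coefficients of $(x-y)^{-m}$ give $h\alpha'=\alpha h'-mh\alpha'$, so

$$(m+1)\,\alpha'/\alpha=h'/h.$$

The left side has a pole along $y=z$, while the right side depends only on $y$. This is a contradiction. ∎

## 6. Proof of Theorem C(3)

Write $x=(p,u)$, $y=(q,v)$ and $z=(s,w)$. For a field $K\supseteq\mathbb C$, let $\mathfrak w_K=K(p)$ with bracket $[\xi,\zeta]=\xi\zeta'-\xi'\zeta$. Let $\mathfrak v_K=\operatorname{Der}_KK(p,u)$. The map

$$\rho_0:\mathfrak w_K\to\mathfrak v_K,\qquad \rho_0(\xi)=\xi\,\partial_p+2\xi'u\,\partial_u,$$

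is an injective Lie homomorphism. The field (2) has

$$a(x,y)=b(x,y)=\rho_0(\xi_y),\qquad \xi_y=\frac{v}{p-q}.$$

Since $a=b$, it is unitary, and the three lines of (6) are permutations of one another. The first line vanishes exactly when $\xi_z\xi_y'+a^{23}\xi_y$ is symmetric in $y$ and $z$. This expression equals

$$vw\left(\frac{-1}{(p-s)(p-q)^2}+\frac1{(q-s)(p-q)^2}-\frac2{(q-s)^2(p-q)}\right)=\frac{vw\,(q+s-2p)}{(p-q)(p-s)(q-s)^2},$$

which is symmetric. So (2) solves the CYBE.

We will show that any quantization comes from a formal change of the coordinate $p$. This change has a pole at $p=q$, but the QYBE forces it to have none.

### Two lemmas on vector fields on the line

The first lemma is a version of the classical rigidity of this Lie algebra, proved by the usual Euler-field argument (compare [Fu]).

**Lemma 4.** *Let $\gamma(\xi,\zeta)=\sum\gamma_{ij}\xi^{(i)}\zeta^{(j)}$ be a finite sum with $\gamma_{ij}=-\gamma_{ji}\in\mathbb C(p)$. Suppose that*

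$$\sum_{\mathrm{cyclic}}\big([\xi,\gamma(\zeta,\chi)]-\gamma([\xi,\zeta],\chi)\big)=0.$$

*Then there is a differential operator $\tau$ with coefficients in $\mathbb C(p)$ such that $\gamma=d\tau$, where*

$$d\tau(\xi,\zeta)=[\tau\xi,\zeta]+[\xi,\tau\zeta]-\tau[\xi,\zeta].$$

*Proof.* For $\tau=\sum_{j\ne1}\tau_j\partial_p^j$, the Leibniz rule gives $(d\tau)_{10}=-\tau_0$ and $(d\tau)_{1j}=-j\tau_j$ for $j\ge2$. Subtracting a suitable $d\tau$, we may assume that $\gamma_{1j}=0$ for all $j$. We show that then $\gamma=0$.

Choose $p_0\in\mathbb C$ where all coefficients are regular, and put $e_i=(p-p_0)^i/i!$. Then

$$[e_1,e_i]=(i-1)e_i,\qquad \gamma(e_1,\zeta)=(p-p_0)\sum_l\gamma_{0l}\zeta^{(l)}.$$

The cocycle identity for $(e_1,e_i,e_j)$, evaluated at $p_0$, becomes

$$-(i+j-1+\delta_{i0}+\delta_{j0})\,\gamma_{ij}(p_0)=0.$$

The factor in parentheses is at least $1$, so $\gamma=0$. ∎

The second lemma is an $\hbar$-adic version of a known property of subalgebras of finite codimension in the Witt algebra (see [PS]).

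**Lemma 5.** *Let $\mathcal L=K[p][[\hbar]]\subset\mathfrak w_K[[\hbar]]$. Let $S\subset\mathcal L$ be a Lie subalgebra over $K[[\hbar]]$ such that the module $\mathcal L/S$ is finitely generated. Then $m\mathcal L\subset S$ for some nonzero $m\in\mathcal L$.*

*Proof.* Let $S_0$ be the kernel of the adjoint action $S\to\operatorname{End}_{K[[\hbar]]}(\mathcal L/S)$. Since $K[[\hbar]]$ is noetherian, $\mathcal L/S_0$ is finitely generated. The module $\mathcal L$ is not finitely generated, so the map $\mathcal L\to(\mathcal L/S_0)^2$, $m\mapsto(m,pm)$, kills some $m\neq0$. For every $\zeta\in\mathcal L$ we then have

$$2m\zeta=[m,p\zeta]-[pm,\zeta]\in S.\qquad∎$$

### The obstruction

Suppose that (2) has a rational quantization $R$. Define $f,g,F$ by (3). Since $F$ fixes $y$, we can write $F=e^{\hbar A}$, where $A=A(x,y)=a+O(\hbar)$ is tangent to the first factor. Pushforward of vector fields by $F$ is $F_*=e^{-\hbar\operatorname{ad}A}$.

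Call a series of functions or vector fields *regular* if none of its coefficients has a pole along $p=q$. For $\eta\in\mathfrak v_K[[\hbar]]$, let $\eta_1,\eta_2$ be its copies in the variables $x,y$, which are taken independent over $K$. Define

$$\mathfrak n_K=\{\eta\in\mathfrak v_K[[\hbar]]:\ F_*(\eta_1+\eta_2)\text{ is regular}\}.$$

This is a Lie algebra over $K[[\hbar]]$.

**Step 1. The field $A(\cdot,z)$ lies in $\mathfrak n_{\mathbb C(z)}$.**

Put $\eta=A(\cdot,z)$ and $f_z=f(\cdot,z)=e^{\hbar\eta}$. Lemma 1 gives

$$f\big(f(x,z),f(y,z)\big)=f\big(f(x,y),g(z,y)\big).$$

Thus $F\circ(f_z\times f_z)\circ F^{-1}=H$, where

$$H(x,y)=\big(f(x,g(z,y)),\,f(y,z)\big).$$

By Taylor's formula, the coefficients of $H$ are polynomials in rational functions of $(x,z)$ and rational functions of $(y,z)$. They are therefore regular. Hence $H^*$ preserves regular series, and so does its logarithm $\hbar F_*(\eta_1+\eta_2)$.

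**Step 2. Every element of $\mathfrak n_K$ lies in $\rho_0(\mathfrak w_K)$ modulo $\hbar$.**

Expand in Laurent series in $t=p-q$, with coefficients in $K(q,u,v)$. Let $\mathcal P(\eta)$ be the polar part of

$$\hbar^{-1}(F_*-1)(\eta_1+\eta_2).$$

Since $\eta_1+\eta_2$ is regular, $\mathfrak n_K=\ker\mathcal P$.

Let $\eta\in\mathfrak n_K$ reduce to $\alpha\partial_p+\beta\partial_u$ modulo $\hbar$. Modulo $\hbar$, the series $\mathcal P(\eta)$ is the polar part of $[\eta_1+\eta_2,a]$. The $\partial_p$-component of this bracket is

$$\frac{\beta(q,v)-v\alpha_p(p,u)}{t}+\frac{v\big(\alpha(q,v)-\alpha(p,u)+2u\alpha_u(p,u)\big)}{t^2}.$$

The coefficient of $t^{-2}$ gives $\alpha(q,v)=\alpha(q,u)-2u\alpha_u(q,u)$. So $\alpha$ does not depend on its second argument. The coefficient of $t^{-1}$ then gives $\beta(q,v)=2v\alpha'(q)$. Hence $\eta\equiv\rho_0(\alpha)$.

**Step 3. There are differential operators**

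$$\rho_n(\xi)=\sum_{j=0}^{N_n}\xi^{(j)}\eta_{nj},\qquad \eta_{nj}\in\mathfrak v_{\mathbb C},\tag{11}$$

**such that $\rho=\rho_0+\sum_{n\ge1}\hbar^n\rho_n$ is a bijection $\mathfrak w_K[[\hbar]]\to\mathfrak n_K$ for every $K$.**

Expanding $\eta(p,u)$ in powers of $t$ shows that $\mathcal P$ has the following form:

> $(*)$ Each coefficient of $\mathcal P(\eta)$ is a finite linear combination of partial derivatives of coefficients of $\eta$, evaluated at $(q,u)$ or at $(q,v)$. The scalars in this combination are fixed elements of $\mathbb C(q,u,v)$.

Let $B(x,s)$ be the coefficient of $w^1$ in the Laurent expansion of $A(x,z)$ at $w=0$, taken at each order in $\hbar$. Step 1 and $(*)$ give $\mathcal P(B(\cdot,s))=0$. For $\xi\in\mathfrak w_K$, define

$$\rho(\xi)=-\operatorname{Res}_{s=p}\ \xi(s)B(x,s)\,ds,$$

and extend $\rho$ to series in $\hbar$. Each coefficient of $B$ has a pole of finite order at $s=p$, so the coefficients of $\rho$ have the form (11). Since $B\equiv\rho_0(1/(p-s))$ modulo $\hbar$, the leading term of $\rho$ is $\rho_0$.

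The residue at $s=p$ commutes with $\partial_p$ and $\partial_u$. By $(*)$,

$$\mathcal P(\rho(\xi))=-\operatorname{Res}_{s=q}\ \xi(s)\,\mathcal P(B(\cdot,s))\,ds=0.$$

So $\rho$ maps into $\mathfrak n_K$. It is injective because $\rho_0$ is. Given $\eta\in\mathfrak n_K$, Step 2 provides $\alpha$ with $\hbar^{-1}(\eta-\rho(\alpha))\in\mathfrak n_K$. Iterating proves surjectivity.

**Step 4. The map $\rho$ in Step 3 can be chosen to be a Lie homomorphism.**

Transport the bracket of $\mathfrak n_{\mathbb C}$ by setting

$$[\rho\xi,\rho\zeta]=\rho\Big(\sum_n\hbar^n\mu_n(\xi,\zeta)\Big).$$

Then $\mu_0$ is the usual bracket, and

$$\rho_0\mu_n(\xi,\zeta)=\sum_{i+j=n}[\rho_i\xi,\rho_j\zeta]-\sum_{i=1}^n\rho_i\mu_{n-i}(\xi,\zeta).$$

Take $\partial_p$-components and use induction on $n$. This expresses $\mu_n$ as a bidifferential operator with coefficients in $\mathbb C(p,u)$. Its values do not depend on $u$. Specializing $u$ to a suitable constant, we may take its coefficients in $\mathbb C(p)$.

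Let $n\ge1$ be minimal with $\mu_n\neq0$. The Jacobi identity shows that $\mu_n$ satisfies the hypothesis of Lemma 4, so $\mu_n=d\tau$. Replacing $\rho$ by $\rho\circ(1-\hbar^n\tau)$ removes $\mu_n$ and keeps the properties in Step 3.

These replacements converge $\hbar$-adically. In the limit, $[\rho\xi,\rho\zeta]=\rho[\xi,\zeta]$. At each order this is an identity of bidifferential operators, so it holds over every $K$.

**Step 5. The contradiction.**

By Steps 1, 3 and 4, $A(\cdot,z)$ lies in the image of $\rho$. Rename $z$ as $y$, and from now on put $K=\mathbb C(q,v)$. Then

$$A=\rho(\theta),\qquad \theta=\frac{v}{p-q}+O(\hbar)\in K(p)[[\hbar]].$$

Let $\mathcal L=K[p][[\hbar]]$. For $\xi\in\mathcal L$, the field $\rho(\xi)$ can be evaluated at the $K$-point $(p,u)=(q,v)$, because the fields $\eta_{nj}$ in (11) are defined over $\mathbb C$. Regard its value as a vector field in $y$:

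$$\varepsilon(\xi)\in K[[\hbar]]\,\partial_q\oplus K[[\hbar]]\,\partial_v.$$

We claim that

$$F_*\big(\rho(\xi)+\varepsilon(\xi)\big)\text{ is regular for all }\xi\in\mathcal L.\tag{12}$$

For $\xi=p^j$, this is the statement that $\rho(p^j)\in\mathfrak n_{\mathbb C}$. The maps $\rho$ and $\varepsilon$ are $K[[\hbar]]$-linear, and so is $F_*$, because $F$ fixes $y$. So (12) follows by linearity and $\hbar$-adic continuity.

Let $S=\ker\varepsilon$. The bracket of two vector fields vanishing at a point vanishes there, so $S$ is a Lie subalgebra by Step 4. The module $\mathcal L/S$ embeds in $K[[\hbar]]^2$. Lemma 5 therefore gives a nonzero $m\in\mathcal L$ with $m\mathcal L\subset S$.

For $\xi\in S$, (12) and Step 4 show that

$$F_*\rho(\xi)=\rho\big(e^{-\hbar\operatorname{ad}\theta}\xi\big)$$

is regular. Now if $\rho(\zeta)$ is regular, then so is $\zeta$. This follows by induction on the order in $\hbar$, since the operators (11) preserve regularity and the $\partial_p$-component of $\rho_0(\zeta)$ is $\zeta$. Consequently

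$$e^{-\hbar\operatorname{ad}\theta}(m\mathcal L)\subset\mathcal O:=K[p]_{(p-q)}[[\hbar]].\tag{13}$$

Let $\sigma=\exp(-\hbar\theta\partial_p)$, a ring automorphism of $K(p)[[\hbar]]$. On vector fields, $e^{-\hbar\operatorname{ad}\theta}$ is conjugation by $\sigma$. Put $\tilde m=e^{-\hbar\operatorname{ad}\theta}m$, which is nonzero. Applying (13) to $p^nm$ gives

$$\sigma(p)^n\,\tilde m\in\mathcal O\qquad\text{for all }n\ge0.$$

Thus $\sigma(p)$ lies in the fraction field of $\mathcal O$, and $\mathcal O[\sigma(p)]\subset\tilde m^{-1}\mathcal O$.

The ring $\mathcal O$ is a power series ring over a discrete valuation ring, so it is noetherian and integrally closed. It follows that $\sigma(p)$ is integral over $\mathcal O$, and hence lies in $\mathcal O$. But

$$\sigma(p)=p-\frac{\hbar v}{p-q}+O(\hbar^2)\notin\mathcal O.$$

This contradiction proves Theorem C(3). ∎
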